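# RESOLUTIONS OF $\overline M_{g,n}$ AND GOOD REDUCTION

Claude

*Autonomous unpublished manuscript*

**Contents**

1 Introduction and summary

2 Geometry of cyclic covers and the locus $Z$

3 The divisor $\mathcal D$ and the modular curve $X_1(p)$

4 Ramification of smooth models

## 1 Introduction and summary

**1. Stacks and schemes over $\mathbf Z$.** (i) Which schemes are smooth and proper over $\mathbf Z$? This question goes back to Shafarevich and Grothendieck; see [Ma], and [BMP] for a recent account. By Fontaine and Abrashkin, no nonzero abelian variety over $\mathbf Q$ has such a model (see [F]).

(ii) Stacks with this property are much easier to find. The stack $\overline{\mathcal M}_{g,n}$ of stable pointed curves is smooth and proper over $\mathbf Z$ ([DM], [Kn]). This fact underlies the arithmetic approach to its cohomology, surveyed in [P]. The coarse moduli space $\overline M_{g,n}$, however, is singular in general. One is led to ask whether its singularities can be resolved without creating primes of bad reduction.

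We show that *for $g\ge 24$ this is impossible, whatever the resolution*. More precisely, let $X$ be a smooth projective variety over $\mathbf Q$ with a birational morphism to $\overline M_{g,n}$. Let $p$ be any prime such that
$$
11\le p\le \frac g2-1 . \tag{1}
$$
Then the Galois module
$$
H^1(X_1(p))(-2)\quad\text{is a subquotient of}\quad H^5(X), \tag{2}
$$
where $X_1(p)$ is the modular curve. Consequently $X$ has bad reduction at all the primes (1). The same holds if $X$ is fibred over $\overline M_{g,n}$ with rationally connected general fibre. This is Theorem 4.1. For comparison, $H^5(\overline M_{g,n})=0$ by [AC].

The theorem concerns models which admit a morphism to $\overline M_{g,n}$. We do not decide whether some other birational model has good reduction everywhere. For the quotient by a cyclic permutation of three marked points we can exclude all birational models (Proposition 4.3).

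Varieties over $\mathbf Q$ are assumed geometrically irreducible. We write $H^*$ and $IH^*$ for cohomology and intersection cohomology over $\overline{\mathbf Q}$, with coefficients in $\mathbf Q_\ell$ and $\ell\neq p$.

**2. A sketch of the proof.** Fix $p$ as in (1).

*The locus $Z$.* Take a cyclic cover of degree $p$ of a curve of genus two, branched at two points. It has genus $2p$. At one of the two ramification points, attach an arbitrary curve of genus $g-2p$ carrying the $n$ marked points. The closure of the set of such curves is a subvariety $Z\subset\overline M_{g,n}$. At its general point, $\overline M_{g,n}$ has a cyclic quotient singularity of order $p$.

The following lemma is all that we need to know about the geometry of $X$.

**Lemma 1.1.** *Let $X$ be a smooth projective variety, and let $\pi:X\to\overline M_{g,n}$ be a surjective morphism with rationally connected geometric generic fibre. Let $E$ be the sum of the prime divisors of $X$ whose image is $Z$. Then over any dense open subset of $Z$ there is a geometric fibre of $\pi$ on which $\mathcal O(E)$ is not numerically trivial.*

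We prove it in Chapter 2. Together with the decomposition theorem, it shows that $IH^m(Z)(-1)$ is a subquotient of $H^{m+2}(X)$.

*The divisor $\mathcal D$.* The curve of genus two can acquire an elliptic tail over which the cover stays connected. Such a cover of the tail is a point of $X_1(p)$. In Chapter 3 we use the corresponding boundary divisor to embed $H^1(X_1(p))(-1)$ into $IH^3(Z)$. This gives (2).

That fixed loci contribute to the cohomology of a *crepant* resolution is part of the McKay correspondence; see [Y]. Here nothing is assumed about discrepancies. The existence of a divisor over $Z$ is a variant of Kollár's theorem on fundamental groups of resolutions of quotient singularities [Ko]. The method of detecting a summand in the decomposition theorem is that of the intersection forms of de Cataldo and Migliorini [CM]. Loci of cyclic covers as singularities of $M_g$ were studied by Cornalba [Co].

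**3. The simplest example: $\overline M_{24}$.** Here $p=11$, and $Z$ is a subvariety of dimension $9$ in a space of dimension $69$. Its general point is the union of a curve of genus $22$ and a curve of genus $2$. The curve $X_1(11)$ is the elliptic curve
$$
y^2+y=x^3-x^2
$$
of conductor $11$. Thus a twist of its Tate module occurs in $H^5$ of every projective resolution of $\overline M_{24}$.

## 2 Geometry of cyclic covers and the locus $Z$

In this Chapter we construct $Z$, describe $\overline M_{g,n}$ near its general point, and prove Lemma 1.1. All stacks are over $\mathbf Q$.

**1. Reminder on cyclic covers.** Consider the stack of stable two-pointed curves $(C,x,y)$ of genus $2p$ with a faithful action of $\mu_p$ fixing $x$ and $y$. It is finite over $\overline{\mathcal M}_{2p,2}$. It is smooth, because its deformation spaces are the fixed subspaces of $\mu_p$ in those of $\overline{\mathcal M}_{2p,2}$.

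The following conditions define an open substack:

- $C$ is smooth;
- $x$ and $y$ are the only fixed points;
- $\mu_p$ acts on the tangent line at $x$ by the tautological character.

Denote by $\mathcal R$ the closure of this substack. It is a union of connected components of the ambient stack, so it is smooth and proper.

Put $B=C/\mu_p$, and keep the letters $x,y$ for the images of the marked points. By the Hurwitz formula, $B$ has genus two. At every point of $\mathcal R$, the map $C\to B$ is an admissible cover of a stable two-pointed curve. We obtain a proper surjective morphism with finite fibres
$$
b:\ \mathcal R\to\overline{\mathcal M}_{2,2}.
$$
For these facts see [HM] and [ACV]. In particular, $\dim\mathcal R=5$.

Over a smooth complex curve $(B,x,y)$, the points of $\mathcal R$ are the characters
$$
H_1(B-\{x,y\},\mathbf Z)\to\mu_p \tag{3}
$$
with a prescribed nontrivial value on the small loop around $x$. They form a torsor under $H^1(B,\mu_p)$. Dragging $x$ along a loop $\gamma$ multiplies (3) by the character given by intersection with $\gamma$. Hence the monodromy is transitive, and $\mathcal R$ is geometrically connected.

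**2. The locus $Z$.** Forget $y$, and glue $x$ to the last marked point of a stable curve $C'$ of genus $g-2p\ge2$. This defines a morphism
$$
\nu:\ \mathcal R\times\overline{\mathcal M}_{g-2p,\,n+1}\to\overline M_{g,n}.
$$
Let $Z$ be its image. It is geometrically irreducible.

**Proposition 2.1.** *(i) The morphism $\nu$ has finite fibres and is generically one-to-one onto $Z$. The codimension of $Z$ is $6p-6$.*

*(ii) At a general complex point of $Z$, the completed local ring of $\overline M_{g,n}$ is*
$$
\mathbf C[[u_1,\dots ,u_d]]^{\mu_p},\qquad d=3g-3+n,
$$
*for a faithful diagonal action of $\mu_p$. The image of the fixed subspace is the germ of $Z$.*

*(iii) The Galois module $H^3(\mathcal R)$ is a direct summand of $IH^3(Z)$.*

**Proof.** We first check that forgetting $y$ never contracts a component of $C$. Otherwise $y$ would lie on a rational component with exactly three special points. The group $\mu_p$ preserves this component and fixes $y$. Since $p$ is odd, it fixes the other two special points, and so acts trivially on the component. This is impossible, because the tangent character at $y$ is nontrivial on all of $\mathcal R$.

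The stable curve $(C,x)$ has finitely many automorphisms, and $y$ is an isolated fixed point of one of them. Gluing is a finite morphism. Therefore $\nu$ has finite fibres, and
$$
\dim Z=5+3(g-2p)-2+n=d-(6p-6).
$$

Now take a general point of the source of $\nu$. The group $\operatorname{Aut}(C,x)$ is cyclic, so it commutes with $\mu_p$ and fixes $y$. Its quotient by $\mu_p$ acts faithfully on the general curve $(B,x,y)$, and is therefore trivial. The general pointed curve $C'$ has no nontrivial automorphisms, so it cannot be interchanged with $C$. Thus the automorphism group of $C\cup C'$ is $\mu_p$.

From $C\cup C'$ we recover both components, then the action of $\mu_p$ from its tangent character at $x$, and finally $y$. This proves (i).

To prove (ii), linearize the action of $\mu_p$ on the deformation space of $C\cup C'$. The group acts nontrivially on the smoothing parameter of the node. So the action is faithful, and its fixed subspace consists of the deformations of $C'$ and the equivariant deformations of $(C,x)$. These are exactly the deformations parametrized by the source of $\nu$.

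Finally, the coarse space of the source of $\nu$ has quotient singularities, and it is finite and birational over $Z$. Hence
$$
IH^*(Z)=H^*(\mathcal R)\otimes H^*(\overline{\mathcal M}_{g-2p,\,n+1}),
$$
which gives (iii). $\square$

**3. Proof of Lemma 1.1.** We may work over $\mathbf C$.

*Step 1: $E\neq0$.* Suppose that no prime divisor of $X$ has image $Z$. Then $\pi^{-1}(Z)$ has codimension at least two over a neighbourhood of a general point $z\in Z$. Let $\Omega$ be the spectrum of the completed local ring of $\overline M_{g,n}$ at $z$, and let $X_\Omega$ be the base change of $X$. This is a regular scheme.

Since $p$ is prime, the action in Proposition 2.1(ii) is free outside the fixed subspace. It therefore defines an étale $\mu_p$-torsor over $\Omega-Z$. By purity of the branch locus, the pullback of this torsor extends to an étale torsor over all of $X_\Omega$.

Let $w_i\in\{1,\dots ,p\}$ be the weight of $u_i$. The arc
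$$
u_i=c_i\,t^{w_i}
$$
is equivariant, so it descends to a morphism $\operatorname{Spec}\mathbf C[[s]]\to\Omega$, where $s=t^p$.

A given nonzero power series does not vanish identically on this arc for general $c_i$, as one sees from its part of lowest weight. We can therefore choose the $c_i$ so that the generic point of the arc lies outside $Z$, and in the open set over which $\pi$ is smooth with rationally connected fibres. Over this point our torsor is the nontrivial extension $\mathbf C((t))/\mathbf C((s))$.

A smooth projective rationally connected variety over $\mathbf C((s))$ has a rational point (a consequence of [GHS]; see [CT]). By properness, the arc therefore lifts to a morphism $\operatorname{Spec}\mathbf C[[s]]\to X_\Omega$. But an étale torsor over $\mathbf C[[s]]$ is trivial. This is a contradiction.

*Step 2: negativity.* Let $U\subset\overline M_{g,n}$ be an open set meeting $Z$. Suppose that $E$ is numerically trivial on all fibres over $U\cap Z$. The other fibres over $U$ do not meet $E$, so $E$ is numerically trivial over $U$.

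Let $r=\dim X-d$, and let $X'\subset X$ be the intersection of $r$ general very ample divisors. It is smooth and generically finite over $\overline M_{g,n}$. Since $Z$ has codimension at least two, the fibres of $E\to Z$ have dimension greater than $r$. Hence $E'=E\cap X'$ is an effective divisor on $X'$ which maps onto $Z$.

Let $X'\to M'\to\overline M_{g,n}$ be the Stein factorization. Over $U$, the divisor $E'$ is nonzero, exceptional for the birational morphism $X'\to M'$, and numerically trivial on its fibres. The negativity lemma ([KM], Lemma 3.39) says that an exceptional divisor which is numerically trivial on the fibres of a proper birational morphism of normal varieties is zero. This is a contradiction. $\square$

## 3 The divisor $\mathcal D$ and the modular curve $X_1(p)$

**1. Construction of $\mathcal D$.** Consider the gluing morphism
$$
\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{1,3}\to\overline{\mathcal M}_{2,2}. \tag{4}
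$$
Its source classifies curves $(B,x,y)$ together with a tail $T$ of genus one containing neither $x$ nor $y$. It is finite and unramified. Its normal bundle has first Chern class $-\psi-\psi'$, where $\psi$ and $\psi'$ are the cotangent classes at the node, on $T$ and on the other side respectively.

Suppose that $B$ comes from a point of $\mathcal R$. On a nearby smooth curve, the vanishing cycle of this node bounds a handle containing no branch points. The character (3) is therefore trivial on that cycle. Hence $C$ has $p$ nodes above the given one, and $\mu_p$ permutes them freely.

In an equivariant deformation, their smoothing parameters are equal. Their common value is a local coordinate on $\mathcal R$, and it is also the smoothing parameter of the node of $B$.

It follows that the pullback of (4) by $b$ is smooth and has the pulled back normal bundle. Let $\mathcal D$ be the open and closed part of this pullback on which the preimage of $T$ in $C$ is connected. We obtain a finite unramified morphism $i:\mathcal D\to\mathcal R$ of codimension one, whose normal bundle $N$ satisfies
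$$
c_1(N)=-\psi-\psi' . \tag{5}
$$

If $T$ is smooth, its preimage is a connected étale $\mu_p$-cover. This cover determines a line bundle of order $p$ on the elliptic curve $T$, that is, a point of $X_1(p)$. Since $\mathcal D$ is normal and $X_1(p)$ is finite over $\overline M_{1,1}$, this construction extends to a morphism over $\mathbf Q$,
$$
q:\ \mathcal D\to X_1(p).
$$

**Proposition 3.1.** *The map of Galois modules*
$$
i_*q^*:\ H^1(X_1(p))(-1)\to H^3(\mathcal R)
$$
*is injective.*

**Corollary 3.2.** *The module $H^1(X_1(p))(-1)$ embeds into $IH^3(Z)$, and it is ramified at $p$.*

**Deduction of the Corollary.** The embedding comes from Proposition 2.1(iii). For $p\ge11$ the Jacobian of $X_1(p)$ is nonzero. It has good reduction outside $p$ (see [KaM]), so by [F] it has bad reduction at $p$. By the criterion of Néron–Ogg–Shafarevich [ST], its $\ell$-adic Tate module is ramified at $p$. $\square$

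**2. Proof of Proposition 3.1.** We work over $\mathbf C$ and restrict our classes to a suitable surface.

Fix a smooth elliptic curve $T_0$. Consider the curves
$$
B=T\cup P\cup T_0, \tag{6}
$$
where $T$ varies in $\overline{\mathcal M}_{1,1}$ and $P$ varies in $\overline{\mathcal M}_{0,4}$. The four marked points of $P$ are $x$, $y$ and the two points of attachment.

A general curve (6) has a cover in $\mathcal R$ which is connected over $T$ and completely split over $T_0$. Indeed, on a nearby smooth curve choose a character (3) which is nontrivial on the first handle and trivial on the second, and pass to the limit.

The covers of this type form a proper stack with finite fibres over $\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{0,4}$. Take a dominating component, and cover it generically finitely by a smooth projective surface $S$. We get a morphism $\sigma:S\to\mathcal D$, for which the chosen tail is $T$. We also get a morphism
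$$
S\to X_1(p)\times\overline M_{0,4}
$$
of some degree $\delta>0$.

The only unmarked tails of genus one in a curve (6) are $T$ and $T_0$, even when $T$ or $P$ is singular. The cover of $T_0$ is disconnected. Thus exactly one branch of $\mathcal D$ passes through each point of the image of $S$ in $\mathcal R$. In other words, $S\times_{\mathcal R}\mathcal D=S$. The excess intersection formula gives
$$
(i\sigma)^*\,i_*a=\sigma^*\big(a\cdot c_1(N)\big),\qquad a\in H^*(\mathcal D).
$$

Let $\alpha,\beta\in H^1(X_1(p))$. The rational class $\psi$ is pulled back from the curve $X_1(p)$, so its product with $q^*(\alpha\beta)$ vanishes. On $S$, the class $\psi'$ is pulled back from a class of degree one on $\overline M_{0,4}$. Using (5), we find
$$
\int_S (i\sigma)^*(i_*q^*\alpha)\cdot(q\sigma)^*\beta=-\,\delta\int_{X_1(p)}\alpha\beta .
$$
If $i_*q^*\alpha=0$, the right hand side vanishes for all $\beta$. Then $\alpha=0$ by Poincaré duality. $\square$

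## 4 Ramification of smooth models

**1. Background on perverse sheaves.** Let $\pi:X\to M$ be a morphism of projective varieties over $\mathbf Q$, with $X$ smooth. Put
$$
K=R\pi_*\mathbf Q_\ell,\qquad P_k={}^{\mathrm{perv}}\mathcal H^k(K).
$$
The decomposition theorem ([BBD], §6.2) says that, over $\overline{\mathbf Q}$, the perverse sheaves $P_k$ are semisimple and
$$
K\cong\bigoplus_k P_k[-k]. \tag{7}
$$
In particular, the perverse Leray spectral sequence degenerates. This sequence is Galois equivariant. Hence $H^a(M,P_k)$ is a subquotient of the Galois module $H^{a+k}(X)$.

**2. The main theorem.**

**Theorem 4.1.** *Let $p\ge11$ be a prime, and let $g\ge 2p+2$ and $n\ge0$. Let $X$ be a smooth projective variety over $\mathbf Q$, and let $\pi:X\to\overline M_{g,n}$ be a surjective morphism with rationally connected geometric generic fibre, for instance a resolution of singularities. Then:*

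*(i) $H^1(X_1(p))(-2)$ is a subquotient of the Galois module $H^5(X)$.*

*(ii) $X$ has no smooth proper model over $\mathbf Z_{(p)}$.*

**Corollary 4.2.** *For $g\ge24$ and any $n$, no projective resolution of $\overline M_{g,n}$ over $\mathbf Q$ is the generic fibre of a smooth proper scheme over $\mathbf Z$.*

The Corollary is the case $p=11$.

**Proof of the Theorem.** Put $M=\overline M_{g,n}$ and $e=\dim Z$. Choose an open set $U\subset M$ over $\mathbf Q$ such that $Z^\circ=Z\cap U$ is nonempty and smooth. Let $j:Z^\circ\to U$ be the closed embedding. After shrinking $U$, we may assume that all cohomology sheaves of $j^*P_k$ and $j^!P_k$ are lisse. The definition of a perverse sheaf then gives
$$
\mathcal H^a(j^*P_k)=0\ \text{ for } a>-e,\qquad
\mathcal H^a(j^!P_k)=0\ \text{ for } a<-e. \tag{8}
$$

Put $\mathcal L=\mathcal H^{-e}(j^!P_{e+2})$. Then $j_*\mathcal L[e]$ is the largest perverse subsheaf of $P_{e+2}|_U$ supported on $Z^\circ$.

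By the second half of (8), the sheaf $\mathcal H^2(j^!K)$ does not change if we replace $K$ by its perverse truncation in degrees $\le e+2$. Projecting this truncation to $P_{e+2}[-e-2]$, we obtain a morphism defined over $\mathbf Q$,
$$
\mathcal H^2(j^!K)\to\mathcal L. \tag{9}
$$
In terms of (7), its kernel is the sum of the sheaves $\mathcal H^{2-k}(j^!P_k)$ with $k<e+2$. By the first half of (8), this kernel is killed by the natural map
$$
\mathcal H^2(j^!K)\to\mathcal H^2(j^*K)=R^2\pi_*\mathbf Q_\ell|_{Z^\circ}. \tag{10}
$$

The divisor $E$ of Lemma 1.1 is defined over $\mathbf Q$ and lies in $\pi^{-1}(Z)$. Its cycle class with supports gives a section $[E]$ of $\mathcal H^2(j^!K)(1)$, also defined over $\mathbf Q$. At a geometric point $z$, the image of $[E]$ under (10) is the first Chern class of $\mathcal O(E)$ on $\pi^{-1}(z)$. By Lemma 1.1, this image is not identically zero. Therefore the image of $[E]$ under (9) is nonzero.

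We have thus found a nonzero morphism over $\mathbf Q$,
$$
j_*\mathbf Q_\ell(-1)[e]\to P_{e+2}|_U .
$$
Over $\overline{\mathbf Q}$, the sheaf $P_{e+2}$ is semisimple and the intersection complex $IC(Z)$ is simple. Hence this morphism extends uniquely to a morphism
$$
IC(Z)(-1)\to P_{e+2},
$$
which is a split injection. By uniqueness, it is Galois equivariant.

Taking cohomology in degree $m-e$, we see that $IH^m(Z)(-1)$ is a subquotient of $H^{m+2}(X)$. For $m=3$, Corollary 3.2 now gives (i), and shows that $H^5(X)$ is ramified at $p$. If $X$ had a smooth proper model over $\mathbf Z_{(p)}$, this module would be unramified at $p$ by smooth and proper base change. This proves (ii). $\square$

**3. A birational variant.** Let $A_3$ be the constant group of cyclic permutations of three of the marked points. The quotient stack $[\overline{\mathcal M}_{g,n}/A_3]$ is again smooth and proper over $\mathbf Z$. For this quotient no morphism needs to be assumed.

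**Proposition 4.3.** *Let $g\ge24$ and $n\ge3$. No smooth proper variety over $\mathbf Q$ birational to $M_{g,n}/A_3$ has a smooth proper model over $\mathbf Z_{(3)}$.*

The obstruction is the Galois action on divisor classes. For quotients of linear spaces this invariant is classical, from the work of Swan and Voskresenskii on Noether's problem (see [Vo]).

**Proof.** The general fibre of $M_{g,n}/A_3\to M_g$ is birational to $Q=C^n/A_3$. The variety $Q$ has ample canonical bundle. Along the locus where the three points coincide, it has transversal singularities of type $A_2$.

Blowing up this locus produces two crepant divisors. They correspond to the two nontrivial characters of $A_3$. Hence the Galois group permutes them through the character of $\mathbf Q(\sqrt{-3})$. As $C$ varies, they sweep out two conjugate prime divisors $E_1,E_2$ on a smooth projective model $W$ of $M_{g,n}/A_3$. We choose $W$ with a morphism $f$ to a smooth projective model $V$ of $M_g$.

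The variety $V$ is of general type ([HM], [EH]). Choose $m$ such that $mK_Q$ is very ample. By Viehweg's theorem [Vi], the sheaf $f_*\omega_{W/V}^{m}$ is weakly positive. Over a base of general type this has two standard consequences (loc. cit.):

- $W$ is of general type;
- for some $k>0$, every product of $k$ sections of $mK$ on a general fibre extends to a section of $mkK_W$.

Since the $E_i$ are crepant over $Q$, some pluricanonical form on $W$ vanishes along neither of them.

Now let $X$ be any smooth proper model over $\mathbf Q$. Every pluricanonical form vanishes along every divisor which is exceptional over $X$. Therefore $E_1$ and $E_2$ are divisors on $X_{\overline{\mathbf Q}}$.

Let $X_{\rm can}$ be the canonical model, which exists by [BCHM]. Let $W'$ be a smooth projective variety with birational morphisms $\rho:W'\to X$ and $\tau:W'\to X_{\rm can}$. Every $\rho$-exceptional divisor is $\tau$-exceptional. So are $E_1$ and $E_2$, because on a general fibre of $f$ all pluricanonical maps factor through $Q$. Thus $\rho^*(E_1-E_2)$ is a nonzero $\tau$-exceptional divisor. By the negativity lemma, it is not numerically trivial.

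Take $\ell\neq3$. The class $[E_1]-[E_2]\in H^2(X)(1)$ is nonzero, and the Galois group acts on it by the character of $\mathbf Q(\sqrt{-3})$. This character is ramified at $3$, and we conclude by smooth and proper base change. $\square$

**4. Concluding remarks.** The proof of Proposition 4.3 uses divisors of discrepancy zero, which must appear on every smooth model. The divisors over $Z$ need not have this property. An arbitrary birational modification might therefore remove their contribution to the cohomology, and our argument leaves the following question open.

**Problem.** *For large $g$, is $M_g$ birational to the generic fibre of a smooth proper scheme over $\mathbf Z$?*
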